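# From win statistics to individual benefit and harm: sharp bounds without a parametric copula

Claude

*Autonomous unpublished manuscript*

## Abstract

Comparative studies identify the probability that a treated individual does worse than an unrelated control. They do not identify the fraction of individuals whom treatment harms. We show that the first quantity is the sharp upper bound on the second whenever treatment stochastically dominates control and the ranks of the two potential outcomes are conditionally independent and identically distributed given a likelihood-ratio ordered latent trait. This nonparametric model contains the Gaussian, Gumbel, Clayton and Frank copulas with nonnegative dependence. The result follows from an inequality for arbitrary margins, which also covers two weaker assumptions with optimal constants. For stochastically ordered continuous outcomes, the individual-level net benefit is at least zero, at least half the Mann–Whitney net benefit, or at least all of it, according as the ranks are exchangeable, positive definite or governed by an ordered trait. Exchangeability is necessary and sufficient to exclude sign reversal. Under exchangeability we obtain closed-form sharp bounds for all three standard estimands with ordinal outcomes. We also give a sharp sensitivity analysis for asymmetry.

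## 1. Introduction

For an ordered outcome, the natural causal questions compare one individual under two treatments: what share of the population is helped, and what share is harmed? Trials instead report win statistics, which compare a treated individual with a different, untreated one (Pocock et al., 2012). The two comparisons can point in opposite directions, a phenomenon known as Hand's paradox (Hand, 1992; Fay et al., 2018). The individual-level quantities depend on the copula of the potential outcomes, which the data do not reveal.

There have been three main responses. The first leaves the copula unrestricted, and gives sharp but wide bounds (Makarov, 1982; Fan and Park, 2010; Lu et al., 2018, 2020). The second specifies a parametric family. He and Li (2026) develop efficient inference along the resulting sensitivity curves, whose guarantees extend only to the families examined. The third, suggested by Lu et al. (2018), uses win statistics as bounds when the potential outcomes are positively associated. Mandel and Rodan (2026) show that neither quadrant nor regression dependence justifies this. Their sufficient condition, diagonal tail dominance, imposes the desired inequality separately at every level of the control outcome, and they regard it as too strong for many applications.

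In this paper we derive bounds under three nested nonparametric assumptions, each satisfied by the usual copula families at every nonnegative dependence strength. Let $p_{\rm loss}$ and $\Delta$ be the loss probability and the net benefit of the win statistics. If treatment stochastically dominates control, our main theorem gives the following, with optimal constants.

| Assumption on the ranks | Fraction harmed, any outcome | Fraction helped minus fraction harmed, continuous outcome |
|---|---|---|
| Exchangeable | $\le 1/2$ | $\ge 0$ |
| Positive definite | $\le 1/4+p_{\rm loss}/2$ | $\ge \Delta/2$ |
| Ordered latent trait | $\le p_{\rm loss}$ | $\ge \Delta$ |

The last row is sharp for every pair of ordered margins, and justifies the proposal of Lu et al. (2018) for the probability of no harm. The theorem also covers margins that cross. We further prove that the standard sensitivity curves for harm are monotone under dominance, and we solve the exchangeable problem in closed form.

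The closest result in copula theory is due to De Santis et al. (2015). They find the worst case, over all ordered margins, of the probability of no harm for a fixed copula. This yields the first row of the table. They also observe monotonicity in the Gaussian correlation for normal margins. Frandsen and Lefgren (2021) bound treatment effect distributions under a different assumption, mutual stochastic increasingness.

## 2. Estimands and dependence assumptions

Let $A$ be a binary treatment, $X$ the covariates, and $Y(1),Y(0)$ real potential outcomes, with larger values preferred. An ordinal outcome takes values in $\{0,\ldots,L-1\}$, where $L\ge2$. As in He and Li (2026), the estimands are
$$
\psi=\mathrm{pr}\{Y(1)>Y(0)\},\qquad \phi=\mathrm{pr}\{Y(1)\ge Y(0)\},\qquad \xi=\psi+\phi-1 .
$$
The fraction harmed is $1-\phi$.

**Assumption 1.** $\{Y(1),Y(0)\}$ is independent of $A$ given $X$, and $0<\mathrm{pr}(A=1\mid X)<1$.

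This identifies the conditional margins. Until Section 4.3 we work within one covariate stratum and suppress $X$. Let $F_a$ be the distribution function of $Y(a)$ and $Q_a(u)=\inf\{y:F_a(y)\ge u\}$. Write $Y(a)=Q_a(U_a)$, where the ranks $U_1,U_0$ are uniform on $(0,1)$ with joint law $C$. We regard the copula $C$ as a measure and write $C^{\rm T}$ for the law of $(U_0,U_1)$. For discrete outcomes the ranks are not unique, and our assumptions need hold for only one choice.

Let $p_{\rm win}$ and $p_{\rm loss}$ be the values of $\psi$ and $1-\phi$ under independence, and let $\Delta=p_{\rm win}-p_{\rm loss}$.

**Assumption 2.** The copula satisfies one of the following.

(i) *(Exchangeability)* $C=C^{\rm T}$.

(ii) *(Positive definiteness)* $C=C^{\rm T}$, and $E\{f(U_1)f(U_0)\}\ge0$ for every bounded measurable $f$.

(iii) *(Ordered latent trait)* Given a latent variable $Z$, the ranks are independent with common law $\mu_Z$. Any two of the laws are likelihood-ratio ordered, meaning that $d\mu_z/d(\mu_z+\mu_{z'})$ has a monotone version.

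Condition (ii) is the positive definite dependence of Shaked (1979). It holds whenever the ranks are conditionally independent and identically distributed, a standard model for rank similarity (Chernozhukov and Hansen, 2005). Hence (iii) implies (ii), which implies (i). Condition (iii) says that individuals can be ordered by prognosis, with no restriction on the distribution of prognosis or on the strength of dependence.

**Proposition 1.** (a) Condition (iii) holds for Gaussian copulas with nonnegative correlation and for all Archimedean copulas generated by a positive frailty. These include the Gumbel, Clayton and Frank copulas with positive dependence.

(b) A copula is exchangeable if and only if, for all ordinal margins, $F_1\le F_0$ implies $\xi\ge0$ and $F_1\ge F_0$ implies $\xi\le0$.

All proofs are in the Supplementary Material. By part (b), exchangeability is the weakest assumption on the copula under which stochastic dominance determines the direction of the individual-level effect.

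## 3. Identification under nonparametric dependence

Define
$$
S=\{(u,v):Q_1(u)>Q_0(v)\},\quad W=\{u:(u,u)\in S\},\quad B=\{(u,v):(u,v)\in S,\ (v,u)\in S\}.
$$
Let $w=|W|$ and $\omega=|B|$, where $|\cdot|$ is Lebesgue measure. Define $\bar S,\bar W,\bar B,\bar w,\bar\omega$ in the same way with $\ge$ in place of $>$. All of these depend only on the margins.

Thus $w$ is the fraction that would benefit if ranks were preserved. The number $\omega$ is the probability that each of two independent rank-preserving individuals does better under treatment than the other does under control. We set $0/0=0$.

**Theorem 1.** Let $\kappa=0$, $1/2$ and $1$ under Assumption 2(i), (ii) and (iii), respectively.

(a) For all margins,
$$
\psi\ge\frac12\Big(w+\kappa\frac{\omega}{w}\Big),\qquad
\phi\ge\frac12\Big(\bar w+\kappa\frac{\bar\omega}{\bar w}\Big),\qquad
\xi\ge\kappa\frac{\omega}{\bar w}-(1-\bar w). \tag{1}
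$$

(b) None of the three values of $\kappa$ can be increased in any of these inequalities, even for ordinal outcomes with $L$ unrestricted.

(c) Under (iii), the bound on $\psi$ is attained whenever $W$ is an interval, and the bound on $\phi$ is attained whenever $\bar W$ is an interval.

Upper bounds follow by exchanging the arms. If $W$ and its complement are both intervals, as for two normal margins with different variances, part (c) gives both sharp bounds on $\psi$. The most important case is stochastic dominance, which holds for instance under proportional odds with a favourable effect.

**Corollary 1.** Suppose $F_1\le F_0$.

(a) The fraction harmed is at most $(1-\kappa)/2+\kappa p_{\rm loss}$. Under (iii), its identified set is exactly $[0,p_{\rm loss}]$.

(b) Under (ii), $\xi>0$ unless $F_1=F_0$.

(c) If the margins are continuous, then $\xi\ge\kappa\Delta$. Under (iii), the identified set of $\xi$ is exactly $[\Delta,w]$.

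**Remark 1.** Exchangeability together with a totally positive density of order two, a condition stronger than regression dependence, cannot replace (iii). Divide $(0,1)$ at $6/17$ and $11/17$, and call the middle interval $J$. Spread the probabilities
$$
\frac1{17}\begin{pmatrix}4&2&0\\2&1&2\\0&2&4\end{pmatrix}
$$
uniformly over the nine rectangles. All $2\times2$ minors are nonnegative. Let $Q_0(u)=Q_1(u)=u$ outside $J$, and let $Q_0$ and $Q_1$ map $J$ increasingly and affinely onto its lower and upper halves, respectively. The margins are continuous and ordered, and $B=J^2$. Yet $\xi=1/17<25/289=\Delta$, so the fraction harmed exceeds $p_{\rm loss}$.

For ordinal outcomes, put
$$
d_k=F_0(k)-F_1(k),\qquad c_k=F_0(k)-F_1(k-1),\qquad n_k=|\{u:Q_0(u)=Q_1(u)=k\}|.
$$
A moderate favourable effect moves no rank by more than one level. In that case the positive definite problem for $\psi$ has a closed-form solution.

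**Corollary 2.** Suppose $F_1(k)\le F_0(k)\le F_1(k+1)$ for all $k$, so that $w=\sum_kd_k$. Under (ii), $\xi\ge\sum_kd_k^2$, and the sharp bounds on $\psi$ are
$$
\frac12\Big(w+\frac{\sum_kd_k^2}{w}\Big)\le\psi\le\frac12\Big(1+w-\frac{\sum_kn_k^2}{1-w}\Big).
$$

**Remark 2.** For general ordinal margins, $Q_0$ and $Q_1$ are both constant on each of at most $2L-1$ intervals. The joint probabilities of these intervals allowed by (ii) are exactly the entrywise nonnegative, positive semidefinite matrices whose row sums are the interval lengths. The sharp bounds under (ii) are therefore values of small semidefinite programs. Under (iii), we have not determined the sharp bounds in general beyond the cases above. In particular, for ordinal outcomes the lower bounds on $\psi$ and $\xi$ are valid but need not be sharp.

## 4. Sensitivity analysis

### 4.1. Sensitivity to the strength of dependence

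**Theorem 2.** If $F_1\le F_0$, the fraction harmed is nonincreasing in Kendall's $\tau\in[0,1]$ within each of the Gaussian, Gumbel and Clayton families.

Under dominance, these sensitivity curves for harm therefore fall from $p_{\rm loss}$ at independence to zero at rank preservation. By Corollary 1, no other ordered latent trait model falls outside this range.

### 4.2. Sensitivity to asymmetry

We relax exchangeability by an odds restriction in the style of Rosenbaum (2002).

**Assumption 3.** $C^{\rm T}\le\Lambda C$ for a given $\Lambda\ge1$.

This says that, given an individual's unordered pair of distinct ranks, the odds that the higher rank belongs to treatment lie between $1/\Lambda$ and $\Lambda$. Let $D=\sup_y\{F_0(y)-F_1(y)\}$, which is the unrestricted sharp lower bound on $\psi$.

**Theorem 3.** For all margins, the minimum of $\psi$ under Assumption 3 is attained and equals
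$$
D+\frac{(w-2D)_+}{\Lambda+1}.
$$
In particular, it equals $\max(D,w/2)$ under exchangeability. For ordinal outcomes, the minimum of $\phi$ is given by the same formula with $\bar w$ and $\max_kc_k$ in place of $w$ and $D$.

Applying the theorem to $Y(1)-t$ improves the Makarov bounds on the distribution of individual effects. Under exchangeability, the share that gains more than $t$ is at least half the share suggested by the quantile treatment effect curve.

The bounds for $\psi$ and $\phi$ need not be attained together, so $\xi$ requires a separate result.

**Theorem 4.** For ordinal margins, the minimum of $\xi$ over exchangeable copulas equals
$$
\max\Big\{\bar w,\ \ \max_{j<k}(c_j+c_k),\ \ \frac{\bar w}2+\max_k\Big(c_k-\frac{n_k}2\Big)\Big\}-1. \tag{2}
$$

The middle term alone gives the unrestricted bound of Lu et al. (2020). Exchanging the arms gives the maxima of all three ordinal estimands, and convexity gives every intermediate value.

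With equal uniform margins, the unrestricted set for $\xi$ is $[-1+2/L,\,1-2/L]$, whereas the exchangeable set is $\{0\}$. The envelope of all symmetric copula families can thus be far smaller than the unrestricted bounds.

### 4.3. Covariates, sampling error and unmeasured confounding

Suppose that Assumption 2 or 3 holds given $X=x$, with a copula that may vary with $x$. Every bound can then be averaged over $X$. Sharpness is preserved, because the attaining copulas are explicit or solve finite linear programs, and so can be chosen measurably.

Under conditional dominance and (iii), the sharp upper bound on harm is $E\{p_{\rm loss}(X)\}$. The one-step estimator of He and Li (2026) for $1-\phi$ under the independence copula estimates exactly this quantity. Under their regularity conditions, it gives an upper confidence limit for harm over the whole class (iii).

Confidence limits can also be obtained without assuming dominance.

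**Proposition 2.** Let $F_1^+$ and $F_0^-$ be distribution functions with $F_1\le F_1^+$ and $F_0\ge F_0^-$. Each lower bound in Theorems 1, 3 and 4 remains valid for the true estimand when evaluated at $(F_1^+,F_0^-)$.

Simultaneous confidence bands for the margins therefore give simultaneous limits for all the estimands and all $\Lambda$. Substituting the marginal envelopes of He and Li (2026, Proposition 3) gives valid, though not necessarily sharp, bounds under hidden confounding.

## 5. Application: treatment of acute ischaemic stroke

We use the trial of Berkhemer et al. (2015), as tabulated by Mandel and Rodan (2026). From the worst to the best of six outcome levels, the counts are $(49,13,52,43,49,27)$ under treatment and $(59,32,81,44,35,16)$ under control. The empirical margins satisfy the hypothesis of Corollary 2, with $w=0.431$, $p_{\rm win}=0.486$ and $p_{\rm loss}=0.328$.

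The table gives plug-in bounds, without allowance for sampling error. Starred endpoints are not claimed to be sharp.

| Assumption | Fraction harmed | $\psi$ | $\xi$ |
|---|---|---|---|
| None | [0, 0.622] | [0.155, 0.790] | [−0.302, 0.641] |
| Exchangeable | [0, 0.500] | [0.216, 0.716] | [0, 0.431] |
| Positive definite | [0, 0.414\*] | [0.275, 0.647] | [0.051\*, 0.431] |
| Ordered latent trait | [0, 0.328] | [0.275\*, 0.647\*] | [0.051\*, 0.431] |

Positive definiteness already implies that more patients are helped than harmed. An ordered trait nearly halves the unrestricted bound on harm. The independence value $0.486$ is not a lower bound on $\psi$ here, since rank preservation gives $0.431$.

## References

Alon, N. and Yuster, R. (1995). The 123 theorem and its extensions. *J. Combin. Theory A* 72, 322–331.

Berkhemer, O. A. et al. (2015). A randomized trial of intraarterial treatment for acute ischemic stroke. *N. Engl. J. Med.* 372, 11–20.

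Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. *Econometrica* 73, 245–261.

De Santis, E., Fantozzi, F. and Spizzichino, F. (2015). Relations between stochastic orderings and generalized stochastic precedence. *Probab. Eng. Inform. Sci.* 29, 329–343.

Fan, Y. and Park, S. S. (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. *Econometric Theory* 26, 931–951.

Fay, M. P., Brittain, E. H., Shih, J. H., Follmann, D. A. and Gabriel, E. E. (2018). Causal estimands and confidence intervals associated with Wilcoxon–Mann–Whitney tests in randomized experiments. *Statist. Med.* 37, 2923–2937.

Frandsen, B. R. and Lefgren, L. J. (2021). Partial identification of the distribution of treatment effects with an application to the Knowledge is Power Program (KIPP). *Quant. Econ.* 12, 143–171.

Hand, D. J. (1992). On comparing two treatments. *Amer. Statist.* 46, 190–192.

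He, P. and Li, F. (2026). Causal inference with ordinal outcomes: copula-based identification, estimation and sensitivity analysis. arXiv:2605.11415.

Lovász, L. (1979). On the Shannon capacity of a graph. *IEEE Trans. Inform. Theory* 25, 1–7.

Lu, J., Ding, P. and Dasgupta, T. (2018). Treatment effects on ordinal outcomes: causal estimands and sharp bounds. *J. Educ. Behav. Statist.* 43, 540–567.

Lu, J., Zhang, Y. and Ding, P. (2020). Sharp bounds on the relative treatment effect for ordinal outcomes. *Biometrics* 76, 664–669.

Makarov, G. D. (1982). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. *Theory Probab. Appl.* 26, 803–806.

Mandel, M. and Rodan, D. (2026). Bounding causal effects for ordinal outcomes under positive dependence. arXiv:2606.15754.

McNeil, A. J. (2008). Sampling nested Archimedean copulas. *J. Statist. Comput. Simul.* 78, 567–581.

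Pocock, S. J., Ariti, C. A., Collier, T. J. and Wang, D. (2012). The win ratio: a new approach to the analysis of composite endpoints in clinical trials based on clinical priorities. *Eur. Heart J.* 33, 176–182.

Rosenbaum, P. R. (2002). *Observational Studies*. Springer.

Rüschendorf, L. (1982). Random variables with maximum sums. *Adv. Appl. Probab.* 14, 623–632.

Shaked, M. (1979). Some concepts of positive dependence for bivariate interchangeable distributions. *Ann. Inst. Statist. Math.* 31, 67–84.

---

# Supplementary Material

## A. Preliminary results

The set $S$ is *monotone*: if $(u,v)\in S$, $u'\ge u$ and $v'\le v$, then $(u',v')\in S$. Two facts follow, and they hold for any monotone set, including $\bar S$. First,
$$
(u,v)\in B,\ u\le v\quad\Longrightarrow\quad [u,v]^2\subset B. \tag{S1}
$$
In particular, $B\subset W^2$. Second, if $u\ge v$ and either point lies in $W$, then $(u,v)\in S$. Hence
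$$
1_S(u,v)+1_S(v,u)\ge 1(u\in W\text{ or }v\in W)+1_B(u,v), \tag{S2}
$$
with equality on $W^2$.

**Lemma S1.** Let $q(\mu,\nu)=(\mu\otimes\nu)(B)$, where $B$ is formed from any monotone Borel set. If $\mu$ and $\nu$ are likelihood-ratio ordered probability measures, then
$$
q(\mu,\nu)^2\le q(\mu,\mu)\,q(\nu,\nu).
$$

*Proof.* Fix $\lambda\ge0$. The signed measure $\sigma=\mu-\lambda\nu$ has a monotone density with respect to $\mu+\nu$. If $\sigma$ has constant sign, then $q(\sigma,\sigma)\ge0$. Otherwise $\pm\sigma=\sigma_+-\sigma_-$, where for some $t$ the nonnegative measures $\sigma_-$ and $\sigma_+$ are concentrated on $(0,t]$ and $[t,1)$. Put
$$
K_-=\{u\le t:(u,t)\in B\},\qquad K_+=\{v\ge t:(t,v)\in B\}.
$$
By (S1), $K_-^2\subset B$ and $K_+^2\subset B$. Also by (S1), every $(u,v)\in B$ with $u\le t\le v$ lies in $K_-\times K_+$. Therefore
$$
q(\sigma,\sigma)\ge\sigma_-(K_-)^2+\sigma_+(K_+)^2-2\sigma_-(K_-)\sigma_+(K_+)\ge0 .
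$$
Thus $q(\mu,\mu)-2\lambda q(\mu,\nu)+\lambda^2q(\nu,\nu)\ge0$ for all $\lambda\ge0$. Optimizing over $\lambda$ proves the claim. ∎

**Lemma S2.** Under Assumption 2, every Borel set $G\supset W$ satisfies
$$
C(B)+C(W\times G^c)\ge\kappa\,\omega/|G|. \tag{S3}
$$

*Proof.* The claim is trivial if $\kappa=0$ or $w=0$.

*Case (iii).* Put $x=q(\mu_Z,\mu_Z)^{1/2}$, $s=\mu_Z(W)$ and $\gamma=\mu_Z(G)$. Then $x\le s\le\gamma\le1$, because $B\subset W^2$. Let $Z'$ be an independent copy of $Z$. Since $E\mu_Z$ is Lebesgue measure, Lemma S1 gives
$$
\omega=E\,q(\mu_Z,\mu_{Z'})\le(Ex)^2 .
$$
Using $s\ge x^2/\gamma$ and then the Cauchy–Schwarz inequality,
$$
C(B)+C(W\times G^c)=E\{x^2+s(1-\gamma)\}\ge E(x^2/\gamma)\ge\frac{(Ex)^2}{E\gamma}\ge\frac{\omega}{|G|}.
$$

*Case (ii).* We construct a positive definite minorant of $1_B$ in the manner of the orthonormal representations of Lovász (1979). The covering step resembles the argument of Alon and Yuster (1995).

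Suppose first that $(0,1)$ splits into finitely many intervals, called cells, such that $S$ is a union of products of cells. Cells of length zero can be ignored. Call a nonempty union $K$ of cells a *clique* if $K^2\subset B$. By (S1), for $u\in W$ the set $\{v:(u,v)\in B\}$ is a union of two cliques, one extending to the left of the cell of $u$ and one to the right.

For a probability vector $(\lambda_K)$ on the cliques, put
$$
f=\Big(\sum_K\lambda_K1_K\Big)^{1/2},
$$
so that $0\le f\le1_W$. Choose $(\lambda_K)$ to maximize $N=\int f$. Each cell in $W$ is a clique, and the square root has infinite slope at zero, so $f>0$ on $W$. The derivative of $N$ towards the point mass at $K$ is $(\int_Kf^{-1}-N)/2$. Hence $\int_Kf^{-1}\le N$ for every clique $K$. Using the symmetry of $B$ and $r+r^{-1}\ge2$,
$$
\omega\le\iint_B\frac{f(u)}{f(v)}\,dv\,du\le2N\int f=2N^2. \tag{S4}
$$

Let $h_K=1_K/f$ on $W$ and $h_K=0$ elsewhere. Then $\sum_K\lambda_Kh_K=f$ and $\sum_K\lambda_Kh_K^2=1_W$. The sum $\sum_K\lambda_Kh_K(u)h_K(v)$ vanishes outside $B$, and is at most one by the Cauchy–Schwarz inequality.

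The symmetric form $\langle g,h\rangle=E\{g(U_1)h(U_0)\}$ is positive semidefinite. By convexity, for $t\ge0$,
$$
C(B)\ge\sum_K\lambda_K\langle h_K,h_K\rangle\ge\langle f,f\rangle\ge2t\langle f,1_G\rangle-t^2\langle1_G,1_G\rangle .
$$
Put $e=C(W\times G^c)$. Then $\langle f,1_G\rangle\ge N-e$ and $\langle1_G,1_G\rangle\le|G|-e$. Taking $t=N/|G|$ and using (S4),
$$
C(B)+e\ge2tN-t^2|G|+e(1-t)^2\ge\frac{N^2}{|G|}\ge\frac{\omega}{2|G|}.
$$

For general margins, enumerate the rationals as $r_1,r_2,\ldots$ and put
$$
S_n=\bigcup_{i\le n}\{u:Q_1(u)>r_i\}\times\{v:Q_0(v)<r_i\}.
$$
These sets are monotone, have finitely many cells, and increase to $S$. The corresponding sets $W_n$ and $B_n$ increase to $W$ and $B$. Apply the finite case with the same $G$ and let $n\to\infty$. ∎

Call a rank $u$ a *gain*, *neutral* or a *loss* according as $Q_1(u)-Q_0(u)$ is positive, zero or negative. If $u$ is not a loss, put $I_u=[Q_0(u),Q_1(u)]$. Define
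$$
\beta(u,v)=\mathrm{sgn}\{Q_1(u)-Q_0(v)\}+\mathrm{sgn}\{Q_1(v)-Q_0(u)\}.
$$
For exchangeable $C$, we have $2\xi=E\beta(U_1,U_0)$.

**Lemma S3.** (a) Suppose neither $u$ nor $v$ is a loss. Then $\beta\ge0$. Moreover, $\beta=2$ exactly when $(u,v)\in B$, and $\beta\ge1$ exactly when $I_u$ meets $I_v$ and at least one of $u,v$ is a gain.

(b) Suppose $u$ is a loss. Then $\beta=0$ if $v$ is a gain, and $\beta\ge-1$ if $v$ is neutral.

*Proof.* For (a), take $u\le v$, so that $Q_0(u)\le Q_0(v)\le Q_1(v)$ and $Q_0(u)\le Q_1(u)\le Q_1(v)$.

- If $Q_1(u)<Q_0(v)$, the intervals are disjoint and $\beta=0$.
- If $Q_1(u)=Q_0(v)$, the intervals meet. Then $\beta=1$, unless both ranks are neutral, in which case $\beta=0$.
- If $Q_1(u)>Q_0(v)$, the intervals meet, both ranks are gains and $\beta=2$.

For (b), let $v$ be a gain. If $v<u$, then $Q_0(v)<Q_1(v)\le Q_1(u)<Q_0(u)$. If $u<v$, then $Q_1(u)<Q_0(u)\le Q_0(v)<Q_1(v)$. In both cases $\beta=0$. If $v$ is neutral, apply (a) with the arms exchanged. ∎

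## B. Proofs of the main results

For a Borel set $J$, let $C_J$ be the following copula. With probability $|J|$ the ranks are independent and uniform on $J$. Otherwise they are equal and uniform on $J^c$. The ranks are conditionally independent and identically distributed, with conditional law either uniform on $J$ or a point mass outside $J$. So $C_J$ satisfies (ii), and it satisfies (iii) if $J$ is an interval.

### Proof of Theorem 1

(a) Integrating (S2) and using exchangeability gives
$$
2\psi\ge2w-C(W^2)+C(B)=w+C(W\times W^c)+C(B).
$$
Lemma S2 with $G=W$ proves the first inequality.

For the second, apply the first to $Y(1)+\epsilon$ and let $\epsilon\downarrow0$. The sets $S,W,B$ decrease to $\bar S,\bar W,\bar B$. The ratio $\omega/w$ is continuous on $\{0\le\omega\le w^2\}$, so the inequality passes to the limit.

For the third, Lemma S3 gives
$$
\beta(u,v)\ge2\cdot1_B(u,v)+1(u\in W,\,v\notin\bar W)+1(v\in W,\,u\notin\bar W)-1(u\notin\bar W)-1(v\notin\bar W).
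$$
Hence $\xi\ge C(B)+C(W\times\bar W^c)-(1-\bar w)$. Apply Lemma S2 with $G=\bar W$.

(b) Take $Y(0)=U_0$ and $Y(1)=U_1+\delta$, with $0<\delta<1$. Then $w=\bar w=1$, $B=\{|u-v|<\delta\}$ and $\omega=\bar\omega=2\delta-\delta^2$. For an exchangeable copula that produces no ties, all three inequalities in (1) reduce to $C(B)\ge\kappa\omega$.

- For (i), take $\delta=1/4$ and $U_0=U_1+1/2$ modulo one. Then $C(B)=0$.
- For (ii), let $T$ be uniform on $(0,1/k)$. Given $T$, let the ranks be independent and uniform on $\{T+j/k:0\le j<k\}$. With $\delta=1/(k+1)$ we have $C(B)=1/k$, so $C(B)/\omega=(k+1)^2/\{k(2k+1)\}\to1/2$.
- For (iii), take independent ranks. Then $C(B)=\omega$.

None of these examples produces ties. If both outcomes are rounded to increasingly fine grids, every quantity in (1) therefore converges to its unrounded value. This proves the claim for ordinal outcomes.

(c) Equality holds in (S2) on $W^2$, and equal ranks outside $W$ give no benefit. Therefore
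$$
C_W(S)=\tfrac12(w+\omega/w),\qquad C_{\bar W}(\bar S)=\tfrac12(\bar w+\bar\omega/\bar w), \tag{S5}
$$
where the second identity follows in the same way. These copulas satisfy (iii) when the respective sets are intervals. ∎

### Proof of Proposition 1

(a) For the Gaussian copula with $0\le\rho<1$, write $U_a=\Phi\{\rho^{1/2}Z+(1-\rho)^{1/2}\epsilon_a\}$ with independent standard normal variables. Normal location families are likelihood-ratio ordered, and an increasing transformation preserves this property. For $\rho=1$ the conditional laws are point masses.

If the Archimedean generator is $\chi(s)=E(e^{-sZ})$, take $\mu_z$ with distribution function $\exp\{-z\chi^{-1}(u)\}$. The likelihood ratio of $\mu_{z'}$ to $\mu_z$ is $(z'/z)\exp\{-(z'-z)\chi^{-1}(u)\}$, which is monotone.

(b) Sufficiency follows from the last inequality in (1), applied also with the arms exchanged.

For necessity, take equal margins on $\{0,1,2\}$ with $F_a(0)=s<t=F_a(1)$. The hypothesis forces $\xi=0$. Write $\pi_{kj}=\mathrm{pr}\{Y(1)=k,Y(0)=j\}$. Since $E\{Y(1)-Y(0)\}=0$, we have $\xi=\pi_{02}-\pi_{20}$. This equals
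$$
\mathrm{pr}(U_1\le t,U_0\le s)-\mathrm{pr}(U_1\le s,U_0\le t).
$$
It vanishes for all $s<t$ only if $C=C^{\rm T}$. ∎

### Proof of Corollary 1

Dominance gives $\bar W=(0,1)$, so (S2) for $\bar S$ is an identity. For every exchangeable $C$,
$$
2\phi=1+C(\bar B). \tag{S6}
$$
Under independence this reads $\bar\omega=1-2p_{\rm loss}$, and substitution in (1) gives the bound in (a). The copulas $C_{(0,t)}$, for $0\le t\le1$, satisfy (iii). They form a path from rank preservation to independence that is continuous in total variation. Hence every value in $[0,p_{\rm loss}]$ is attained.

For (b), choose $y$ with $F_1(y)<F_0(y)$. Then $(F_1(y),F_0(y)]^2\subset B$, so $\omega>0$.

For (c), ties have probability zero under independence, so $\omega=\bar\omega=\Delta$. Thus $\xi\ge\kappa\Delta$. Exchanging the arms in (1) gives $\xi\le w$. The same path attains every value in $[\Delta,w]$. ∎

### Proof of Corollary 2

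Here $B$ is a disjoint union of squares with sides $d_k$. Each set $\{v:(u,v)\in B\}$, for $u\in W$, is therefore a single clique, and (S4) improves to $\omega\le N^2$. The first and third inequalities in (1) then hold with $\kappa=1$ and $\omega=\sum_kd_k^2$.

For the upper bound, apply the same argument to $1-\psi=\mathrm{pr}\{Y(0)+1/2>Y(1)\}$. The role of $W$ is now played by $W^c$, and that of $B$ by a disjoint union of squares with sides $n_k$. By (S5), $C_W$ and $C_{W^c}$ attain the two bounds. ∎

### Proof of Theorem 2

Form $q$ from $\bar B$. If a random measure $\nu$ takes values in a likelihood-ratio ordered family, Lemma S1 gives
$$
q(E\nu,E\nu)\le\big[E\{q(\nu,\nu)^{1/2}\}\big]^2\le E\,q(\nu,\nu).
$$
Let $\mu_Z$ be the conditional law for the weaker copula. Suppose that the conditional law $\nu$ for the stronger copula can be constructed on the same space with $E(\nu\mid Z)=\mu_Z$. Applying the last display conditionally on $Z$ shows that $C(\bar B)$ is at least as large for the stronger copula. By (S6), the same holds for $\phi$. It remains to construct $\nu$.

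For Gaussian correlations $\rho<\rho'$, let $\nu$ be the law of
$$
\Phi\{\rho^{1/2}Z+(\rho'-\rho)^{1/2}Z'+(1-\rho')^{1/2}\epsilon\}
$$
given $(Z,Z')$, where all three variables are independent standard normal.

For the Archimedean families we use the nesting construction of McNeil (2008). The Gumbel and Clayton generators are $\chi_\theta(s)=\exp(-s^{1/\theta})$ and $\chi_\theta(s)=(1+s)^{-1/\theta}$. For $\theta<\theta'$, the function $g=\chi_\theta^{-1}\circ\chi_{\theta'}$ is $s^{\theta/\theta'}$ or $(1+s)^{\theta/\theta'}-1$, respectively. So $\exp\{-zg(s)\}$ is the Laplace transform of a positive stable law or of an exponential tilt of one.

Let $Z$ have Laplace transform $\chi_\theta$, and draw $Z'$ from this law given $Z=z$. Then $Z'$ has Laplace transform $\chi_{\theta'}$, and
$$
E\big[\exp\{-Z'\chi_{\theta'}^{-1}(u)\}\mid Z\big]=\exp\{-Z\chi_\theta^{-1}(u)\},
$$
as required. Kendall's $\tau$ increases with the parameter in each family, and the endpoints $\tau=0,1$ are covered by Corollary 1. ∎

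### Proof of Theorem 3

*Validity.* Every copula gives $S$ mass at least $D$, because
$$
\psi\ge\mathrm{pr}\{Y(0)\le y<Y(1)\}\ge F_0(y)-F_1(y).
$$
In particular, $w\ge D$. The measure $\Lambda C-C^{\rm T}$ is nonnegative, and both of its margins are $\Lambda-1$ times Lebesgue measure. Hence
$$
\Lambda C(S)-C^{\rm T}(S)\ge(\Lambda-1)D.
$$
By (S2), $C(S)+C^{\rm T}(S)\ge w$. Adding these inequalities gives $\psi\ge D+(w-2D)/(\Lambda+1)$. Together with $\psi\ge D$, this proves the bound.

*Attainment.* We apply the cyclic shift used for unrestricted bounds (Rüschendorf, 1982), but only within $W$. If $w=0$, rank preservation attains the bound, so assume $w>0$.

If $(u,v)\in S$ and $y=Q_0(v)$, then $v\le F_0(y)$ and $u>F_1(y)$. Thus $v-u<D$ on $S$. For $0<s<w$, define
$$
R(s)=\inf\{u:|W\cap(0,u]|\ge s\}.
$$
This map carries Lebesgue measure on $(0,w)$ to Lebesgue measure on $W$. It satisfies $R(s')-R(s)\ge s'-s$ for $s'>s$.

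Let the ranks be equal outside $W$. Within $W$, let them be $\{R(s),R(s')\}$, with the first coordinate the treated rank and $s\mapsto s'$ a measure-preserving map of $(0,w)$. There is no benefit outside $W$, and none when $s'-s\ge D$.

If $w<2D$, swap $(0,w-D)$ and $(D,w)$ by translation and fix the remaining points. This copula is exchangeable and has $\psi\le D$.

If $w\ge2D$, let $C_1$ be the copula given by $s'=s+D$ modulo $w$. Then $C_1(S)\le D$. Under $C_1^{\rm T}$, the increment equals $w-D\ge D$ on a set of measure $D$, so $C_1^{\rm T}(S)\le w-D$. The copula
$$
\frac{\Lambda C_1+C_1^{\rm T}}{\Lambda+1}
$$
satisfies Assumption 3 and has $\psi\le D+(w-2D)/(\Lambda+1)$.

For ordinal outcomes, the statement about $\phi$ follows by replacing $Y(1)$ with $Y(1)+1/2$. ∎

### Proof of Theorem 4

Call $g$ *feasible* if $g(u)+g(v)\le\beta(u,v)$ for almost all $u,v$ and $g$ is constant on each cell, that is, on each maximal interval where both $Q_0$ and $Q_1$ are constant. We ignore cells of length zero. For a feasible $g$, every exchangeable copula has $\xi\ge\int g$.

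*Validity.* The first term of (2) follows from Theorem 1. The second follows by taking expectations in
$$
1+\mathrm{sgn}(y_1-y_0)\ge\sum_{l\in\{j,k\}}\{1(y_0\le l)-1(y_1\le l-1)\},\qquad j<k.
$$
This holds because a summand is positive only if $y_0\le l\le y_1$.

For the third term, set $g=1/2$ on gains with $k\in I_u$, and $g=0$ on neutral ranks at level $k$. Set $g=-1/2$ on all other ranks in $\bar W$, and $g=-1$ on losses. By Lemma S3, $g$ is feasible. The ranks in $\bar W$ with $k\in I_u$ have measure $(c_k)_+$, so
$$
\int g=(c_k)_+-n_k/2+\bar w/2-1.
$$

*Sharpness.* Minimizing $E\beta$ over couplings of the cell probabilities with themselves is a transportation problem. Since $\beta$ is symmetric, there is a symmetric optimal coupling. Spreading its mass uniformly over products of cells gives an exchangeable copula, so the optimal value is $2\min\xi$.

The costs are integers. By total unimodularity, the dual problem has an integer optimal solution $(g_1,g_0)$. Thus $g=(g_1+g_0)/2$ is feasible, takes half-integer values, and satisfies $\int g=\min\xi$.

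Taking $u$ and $v$ in the same cell shows that $g\le1$ on gains, $g\le0$ on neutral ranks and $g\le-1$ on losses. By Lemma S3, replacing $g$ with $\max(g,-1)$ preserves feasibility, and hence optimality. With $H_t=\{g\ge t\}$, we then have
$$
1+\min\xi=\tfrac12\big(|H_1|+|H_{1/2}|+|H_0|+|H_{-1/2}|\big), \tag{S7}
$$
and all four sets lie in $\bar W$.

Fix $t\in\{1/2,1\}$ with $H_t$ nonempty, and put $i_t=\max_{H_t}Q_0$ and $j_t=\min_{H_t}Q_1$. For $u\in H_t$ and $v\in H_{1/2-t}$, feasibility gives $\beta(u,v)\ge1$, so $I_u$ meets $I_v$. Since $H_t\subset H_{1/2-t}$, it follows that $i_t\le j_t$. Also,
$$
H_t\subset\big(F_1(j_t-1),F_0(i_t)\big],\qquad H_{1/2-t}\subset\big(F_1(i_t-1),F_0(j_t)\big].
$$
Adding the lengths gives
$$
|H_t|+|H_{1/2-t}|\le c_{i_t}+c_{j_t}. \tag{S8}
$$

Write $M=\max_{j<k}(c_j+c_k)$. There are four cases.

1. Suppose $H_1$ is nonempty. Feasibility gives $\beta=2$ on $H_1\times H_{1/2}$, so $i_1<j_{1/2}$ and $i_{1/2}<j_1$. By (S8), expression (S7) is at most $\{(c_{i_1}+c_{j_{1/2}})+(c_{i_{1/2}}+c_{j_1})\}/2\le M$.
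2. Suppose $H_1$ is empty, $H_{1/2}$ is nonempty and $i_{1/2}<j_{1/2}$. Then (S7) is at most $(M+\bar w)/2\le\max(M,\bar w)$.
3. Suppose $H_1$ is empty, $H_{1/2}$ is nonempty and $i_{1/2}=j_{1/2}=k$. Every rank $u\in H_0$ has $k\in I_u$, and $H_{1/2}$ contains only gains. Hence $|H_0|\le c_k$ and $|H_{1/2}|\le c_k-n_k$. Then (S7) is at most $c_k-n_k/2+\bar w/2$.
4. Suppose $H_{1/2}$ is empty. Then (S7) is at most $\bar w$.

In every case, $\min\xi$ is at most (2). ∎

### Proof of Proposition 2

Keep the ranks fixed and replace the margins with $(F_1^+,F_0^-)$. This cannot raise $Y(1)$ or lower $Y(0)$, so it cannot increase $\psi$, $\phi$ or $\xi$. The copula is unchanged, and the theorems apply to the new margins. ∎
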